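\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ObsDiam}{ObsDiam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\dconc}{d_{\mathrm{conc}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\less}{\lambda_{\mathrm{ess}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
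\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Gaussian splitting of metric measure limits]
{Gaussian splitting of metric measure limits of manifolds
with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove a splitting theorem for limits of manifolds with nonnegative
  Ricci curvature and arbitrary dimensions.
  If the observable diameters are bounded, then the limit in Gromov's
  compactification either is concentrated or splits off an
  infinite-dimensional Gaussian space.
  So Gaussian spaces are the only obstruction to compactness for the
  observable distance.
  We give sharp bounds for the largest variance of the Gaussian factor
  in terms of the bottom of the essential spectrum of the sequence.
  It follows that a positively curved manifold with many bounded eigenvalues
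  approximately dominates a Gaussian space of large dimension.
  We also disprove a conjecture of Shioya on the observable diameter of
  complex projective spaces.
\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}

A sequence of manifolds with diverging dimensions seldom has a measured
Gromov--Hausdorff limit.
Gromov \cite[\S 3$\frac12$]{Gromov} proposed to compare such spaces through
their $1$-Lipschitz functions.
An \emph{mm-space} is a complete separable metric space with a Borel
probability measure.
We say that $Y$ \emph{dominates} $X$, and write $X \prec Y$, if $X$ is the
image of $Y$ under a measure-preserving $1$-Lipschitz map.
The set of mm-spaces carries the \emph{observable distance} $\dconc$ and has a
compactification whose points are called \emph{pyramids}.
Every sequence of mm-spaces has a subsequence that converges \emph{weakly} to a
pyramid $\cP$, and $\cP$ consists of the spaces that are approximately
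dominated by the terms of the subsequence.
The limit is \emph{concentrated} exactly when the subsequence is
$\dconc$-Cauchy. Thus the limits that are not concentrated record how
compactness fails.

Shioya \cite{Sh:spheres} showed that the spheres $S^n(\sqrt n)$ converge to the
virtual infinite-dimensional Gaussian space, which is not concentrated, and
that complex projective spaces converge to its Hopf quotient.
Gaussian spaces and their quotients were later found as limits of Stiefel and
flag manifolds \cite{ST}, of ellipsoids \cite{KS}, and very recently of the
classical groups \cite{CSUY}.
In each of these cases the Gaussian variables are explicit coordinates or matrix
entries.
For general spaces with a lower Ricci curvature bound, it is known that the
curvature condition and the heat flow are stable under $\dconc$-convergence
\cite{FS,OY,GV}, and every pyramid is represented by an extended metric measure
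space \cite{GSV}.
These results do not say what a non-concentrated limit must contain.

In this paper we show that the appearance of Gaussian spaces is forced by
curvature alone, with no symmetry and no assumption on the dimension.

We first fix the terms used in the theorem.
A \emph{weighted manifold} is a closed connected Riemannian manifold $M$ with a
smooth probability measure $\mu = e^{-V}\mathrm{vol}$. Its curvature is
$\Ric_\mu := \Ric + \Hess V$, and
$0 = \lambda_0 < \lambda_1 \le \lambda_2 \le \cdots$ are the eigenvalues of its
weighted Laplacian. The unweighted case is that of constant $V$.
Let $\Gamma^k_{\sigma^2}$ be the Euclidean space $\R^k$ with the centered
Gaussian measure $\gamma^k_{\sigma^2}$ of variance $\sigma^2$.
For a pyramid $\cP$ we put
\[
  \sigma(\cP) := \sup\{\,\sigma \ge 0 \mid
  \Gamma^k_{\sigma^2} \in \cP \text{ for all } k\,\}.
\]
Products of mm-spaces carry the $l_2$ product metric and the product measure.

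\begin{defn} \label{defn:ess}
  The \emph{bottom of the essential spectrum} $\less \in [\,0,+\infty\,]$ of a
  sequence $\{M_n\}$ of weighted manifolds is the infimum of the numbers
  $\lambda$ for which there is $C$ with the following property.
  For every $N$, infinitely many $M_n$ carry $N$ Lipschitz functions $f_i$ that
  are orthonormal in $L^2$ and satisfy
  $\int |df_i|^2\,d\mu \le \lambda$ and $\int f_i^4\,d\mu \le C$.
\end{defn}

The bound on the fourth moments discards functions that live on sets of
vanishing measure.
If $\Ric_\mu \ge K > 0$, it is not needed, and we have (Lemma \ref{lem:ess})
\begin{equation} \label{eq:ess}
  \less = \sup_k\, \liminf_{n\to\infty} \lambda_k(M_n).
\end{equation}

\begin{thm} \label{thm:main}
  Let $K \ge 0$, and let $\{M_n\}$ be a sequence of weighted manifolds with
  $\Ric_\mu \ge K$ and $\inf_n \lambda_1(M_n) > 0$ that converges weakly to a
  pyramid $\cP$. Then $\sigma := \sigma(\cP)$ is finite and the following hold.
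  \begin{enumerate}
  \item $X \times \Gamma^k_{\sigma^2} \in \cP$ for every $X \in \cP$ and every
    $k$.
  \item $\sigma = 0$ if and only if $\cP$ is concentrated.
  \item $\less \le \sigma^{-2} \le \max\{\,\less,\ 2(\less - K)\,\}$.
  \end{enumerate}
\end{thm}

In terms of products of pyramids (see \cite{EKM}), (1) says that
$\cP = \cP \times \Gamma^\infty_{\sigma^2}$. This is the sense in which $\cP$
splits. We do not claim an isometric splitting, nor that $\cP$ is itself
Gaussian.
The condition on $\lambda_1$ is automatic for $K > 0$.
For $K = 0$ it only fixes the scale: by \cite{GM} and a theorem of E.~Milman
\cite{Mil}, it is equivalent to the boundedness of the observable diameters
$\ObsDiam(M_n;-\kappa)$ for any one $\kappa < 1/2$.
Both bounds in (3) are sharp, and they coincide if $\less \le 2K$.
Part (2) is false under $\Ric \ge -1$. See \S\ref{sec:examples} for these
examples.

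The theorem has a consequence for a single manifold, in the spirit of
Dvoretzky's theorem. We denote the box distance by $\square$.

\begin{cor} \label{cor:finite}
  For every $k$, $\varepsilon > 0$ and $\Lambda \ge 1$ there is $N$ with the
  following property.
  If a weighted manifold $M$ of any dimension satisfies $\Ric_\mu \ge 1$ and
  $\lambda_N \le \Lambda$, then $M$ dominates an mm-space $X$ with
  \[
    \square(X,\Gamma^k_{s}) < \varepsilon, \qquad
    s := 1/\max\{\Lambda,\,2\Lambda-2\}.
  \]
\end{cor}

The closest earlier results concern the smallest possible value $\Lambda = 1$.
A complete space with $\Ric_\mu \ge 1$ and $\lambda_k = 1$ splits off
$\Gamma^k_1$ isometrically \cite{CZ,GKKO}, and eigenfunctions with eigenvalue
close to $1$ are close to Gaussian \cite{BF}.
Those proofs use near equality in Bochner's inequality, which is not available
for larger $\Lambda$. Our number $N$ is not effective.

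The next corollary puts the complex projective spaces of \cite{Sh:spheres} in a
general setting.

\begin{cor} \label{cor:KE}
  Let $M_n$ be closed K\"ahler--Einstein manifolds with $\Ric = g$ whose
  isometry groups have diverging dimensions.
  Then every weak limit $\cP$ of a subsequence has $\sigma(\cP)^2 = 1/2$, and
  for every $0 < \kappa < 1$,
  \begin{align*}
    \liminf_{n\to\infty} \ObsDiam(M_n;-\kappa)
    &\ge \diam(\gamma^1_{1/2};1-\kappa)\\
    &> \diam\bigl(([\,0,+\infty\,),re^{-r^2/2}dr);1-\kappa\bigr).
  \end{align*}
\end{cor}

It was conjectured in \cite[\S 5]{Sh:spheres} that the last quantity is the
limit for $M_n = \CP^n$ with this normalization of the Fubini--Study metric.
So the conjecture fails for every $\kappa$. We do not determine the true limit.
The value $1/2$ agrees with the Poincar\'e constant of the Hopf quotient
computed in \cite{SY}.

Let us describe the proof of Theorem \ref{thm:main}.
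Call a sequence of normalized maps into Euclidean spaces \emph{thin} if the
operator norms of their differentials tend to zero.
Random projections of thin maps of bounded energy produce a Gaussian factor
(\S\ref{sec:thin}). The use of random projections goes back to Sudakov
\cite{Sud} and Diaconis--Freedman \cite{DF}; see \cite{Meckes} for
eigenfunctions.

The difficulty is that a map $F$ made of many eigenfunctions need not be thin.
On $(S^m \times S^n)/\{\pm1\}$ with $m$ fixed, the gradients of the
eigenfunctions $x_iy_j$ pile up in the $m$ directions of the first sphere, and
the Gaussian factor comes from the functions $y_iy_j$ instead.
In general we split the limiting Laplacian on vector-valued maps into a
\emph{vertical} part, which carries the thin part of the energy, and a
\emph{horizontal} part. The curvature bound makes them commute
(\S\ref{sec:split}).
We then average $F \otimes F$ by the horizontal heat flow for a long time and
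take its operator square root. The result is thin, and its energy is at most
twice that of $F$ (\S\ref{sec:root} and \S\ref{sec:average}).
The passage to $F \otimes F$ is modelled on the dichotomy between compactness
and weak mixing, as used for instance in \cite{Oz}.
The energy estimate for the square root is related to the convexity of the
Wigner--Yanase information \cite{WY}.

\section{Preliminaries}

\subsection{Pyramids}

We refer to \cite{Sh:book} and \cite[\S\S 2,3]{Sh:spheres} for this subsection.
A \emph{pyramid} is a nonempty $\square$-closed set of mm-spaces that is
downward closed and directed for $\prec$.
A sequence $\{X_n\}$ \emph{converges weakly} to $\cP$ if every element of $\cP$
is a $\square$-limit of spaces $X_n' \prec X_n$, and every $\square$-limit of
such spaces along a subsequence belongs to $\cP$.

Let $\mathcal L_1(X)$ be the set of $1$-Lipschitz functions on $X$ modulo
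constants, with the Ky Fan metric of convergence in measure.
A pyramid $\cP$ is \emph{concentrated} if $\{\mathcal L_1(X)\}_{X\in\cP}$ is
Gromov--Hausdorff precompact.
A pyramid that contains $\Gamma^k_{\sigma^2}$ for all $k$ and a fixed
$\sigma > 0$ is not concentrated \cite[\S 7]{Sh:spheres}.
For a probability measure $\nu$ on $\R$, $\diam(\nu;1-\kappa)$ is the infimum of
the lengths of intervals of measure at least $1-\kappa$. The \emph{observable
diameter} $\ObsDiam(X;-\kappa)$ is the supremum of $\diam(f_*\mu_X;1-\kappa)$
over all $1$-Lipschitz $f : X \to \R$.

Write $\ell^N_\infty := (\R^N,\|\cdot\|_\infty)$. The \emph{law} of a map is the
push-forward of the measure. We use the following standard facts.
\begin{enumerate}
\item[(B1)] Weak convergence of probability measures on a fixed complete
  separable metric space implies $\square$-convergence, and
  $\square(X\times Z,X'\times Z) \le \square(X,X')$.
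\item[(B2)] Every $X$ is a $\square$-limit of spaces
  $(\ell^N_\infty,\Phi_*\mu_X)$ with $\Phi$ $1$-Lipschitz.
\item[(B3)] If $X_n$ converges weakly to $\cP$, $X \in \cP$, and
  $\Phi : X \to \ell^N_\infty$ is $1$-Lipschitz, then the law of $\Phi$ is the
  weak limit of the laws of some $1$-Lipschitz maps
  $\Phi_n : X_n \to \ell^N_\infty$.
\end{enumerate}

We say that Borel maps $u_j$ from mm-spaces $X_j$ to a metric space are
\emph{asymptotically $1$-Lipschitz} if there are $\varepsilon_j \to 0$ and sets
$S_j \subset X_j$ with $\mu_{X_j}(S_j) \to 1$ such that
$d(u_j(x),u_j(y)) \le d(x,y) + \varepsilon_j$ for $x,y \in S_j$.

\begin{lem} \label{lem:member}
  Let $X_j$ converge weakly to $\cP$, and let $Y$ be a complete separable metric
  space. If $u_j : X_j \to Y$ are asymptotically $1$-Lipschitz and their laws
  converge weakly to $\nu$, then $(Y,\nu) \in \cP$.
\end{lem}

\begin{proof}
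  Let $\varphi : Y \to \ell^N_\infty$ be $1$-Lipschitz. The function
  $x \mapsto \inf_{y\in S_j}(\varphi_i(u_j(y)) + d(x,y))$ is $1$-Lipschitz and
  differs from $\varphi_i\circ u_j$ by at most $\varepsilon_j$ on $S_j$.
  Hence $(\ell^N_\infty,\varphi_*\nu) \in \cP$ by (B1). Now apply (B2).
\end{proof}

\subsection{Heat flow}

Let $M$ be a weighted manifold with $\Ric_\mu \ge K \ge 0$.
Denote by $\Delta \ge 0$ its weighted Laplacian, by $P_t := e^{-t\Delta}$ the
heat semigroup, and by $H_t$ the weighted Hodge heat semigroup on $1$-forms.
The operators $H_t$ are self-adjoint contractions and $dP_t = H_td$.

Let $E$ be a finite-dimensional Euclidean space. The operators above act
componentwise on $E$-valued functions and forms.
For an $E$-valued $1$-form $\alpha$, we write $|\alpha|$ for the pointwise
Hilbert--Schmidt norm and $|\alpha|_\op$ for the pointwise operator norm.
Their $L^2(\mu)$-norms are denoted by $\|\alpha\|$ and $\|\alpha\|_\op$.
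The \emph{energy} of $F : M \to E$ is $\cE(F) := \|dF\|^2$.

Let $Y_t$ be the diffusion with generator $-\Delta$ started at $x$.
There are random linear maps $W_t : T_xM \to T_{Y_t}M$ and
$Z_t : T_xM \to \R$ such that
\begin{align}
  (H_t\alpha)_x &= \Ex_x[\alpha_{Y_t}\circ W_t], &
  |W_t|_\op &\le e^{-Kt}, \label{eq:FK}\\
  (dP_tf)_x(v) &= \Ex_x[f(Y_t)Z_t(v)], &
  \Ex_x[Z_t(v)^4] &\le t^{-2}|v|^4. \label{eq:Bismut}
\end{align}
Here $W_t$ is the damped parallel transport, and \eqref{eq:Bismut} is Bismut's
formula, in which $Z_t(v)$ is an It\^o integral of quadratic variation at most
$|v|^2/(2t)$; see \cite{EL,Wang}. By \eqref{eq:FK},
\begin{equation} \label{eq:dom}
  |H_t\alpha|_\op \le P_t|\alpha|_\op.
\end{equation}
We also use Bochner's inequality $\|\Hess f\| \le \|\Delta f\|$, the reverse
Poincar\'e inequality, and Wang's Harnack inequality \cite{BGL,Wang}:
\begin{align}
  2t\,|dP_tf|^2 &\le P_t(f^2) - (P_tf)^2, \label{eq:revP}\\
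  (P_tf)(y)^2 &\le P_t(f^2)(x)\,e^{d(x,y)^2/(2t)}. \label{eq:Harnack}
\end{align}

If $\lambda_1 \ge c > 0$, then $1$-Lipschitz functions have exponential tails
around their means, with constants depending only on $c$ \cite{GM}.
So, for the manifolds of Theorem \ref{thm:main}, all moments converge in (B3).

\begin{lem} \label{lem:ess}
  If $\Ric_\mu \ge K > 0$ on every $M_n$, then \eqref{eq:ess} holds.
\end{lem}

\begin{proof}
  By hypercontractivity \cite{BGL}, a normalized eigenfunction with eigenvalue
  at most $\lambda$ has $L^4$-norm at most $3^{\lambda/(2K)}$. This gives
  `$\le$'. The total energy of $N$ orthonormal functions is at least
  $(N-k)\lambda_k$, which gives `$\ge$'.
\end{proof}

\subsection{Functions of symmetric operators}

We identify $E \otimes E$ with the space of operators on $E$, with the
Hilbert--Schmidt norm.
Let $\rho$ be a smooth field of nonnegative symmetric operators on $M$.
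For a symmetric function $k(p,q)$ and an $E\otimes E$-valued form $\alpha$, we
define $k(\rho)\cdot\alpha$ by
\[
  (k(\rho)\cdot\alpha)_{ij} := k(p_i,p_j)\,\alpha_{ij}
\]
in an orthonormal eigenbasis of $\rho(x)$ with eigenvalues $p_i$.
For a smooth function $\varphi$ on $[\,0,+\infty\,)$, let $\varphi^{[1]}(p,q)$
be the divided difference $(\varphi(p)-\varphi(q))/(p-q)$, extended by
$\varphi'(p)$ on the diagonal. Then
$d(\varphi(\rho)) = \varphi^{[1]}(\rho)\cdot d\rho$; see \cite{Bhatia}.

\section{Thin maps and Gaussian factors}
\label{sec:thin}

From now on until the end of \S\ref{sec:proof}, $\{M_n\}$ and $\cP$ are as in
Theorem \ref{thm:main}, and $c := \inf_n\lambda_1(M_n)$.
In this section we express $\sigma(\cP)$ as the value of a variational problem.

\begin{defn}
  A \emph{thin sequence} consists of smooth maps $\Psi_j : M_{n_j} \to E_j$
  into Euclidean spaces, with $n_j \to \infty$, such that
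  \[
    \int \Psi_j\,d\mu = 0, \qquad \|\Psi_j\| = 1, \qquad \|d\Psi_j\|_\op \to 0.
  \]
  Let $\Lambda_* \in [\,c,+\infty\,]$ be the infimum of $\liminf_j \cE(\Psi_j)$
  over all thin sequences.
\end{defn}

\begin{lem} \label{lem:Lip}
  Let $u_j : M_{n_j} \to \R^m$ be Lipschitz maps with $\sup_j\|u_j\| < \infty$.
  If $|du_j|_\op \le 1 + e_j$, where $e_j \ge 0$ and $\|e_j\| \to 0$, then the
  $u_j$ are asymptotically $1$-Lipschitz.
\end{lem}

\begin{proof}
  Fix $R,\varepsilon,s > 0$ and let $S_j$ be the set where
  \[
    |u_j| \le R, \qquad |u_j - P_su_j| \le \varepsilon, \qquad
    P_s(e_j^2) \le \|e_j\|.
  \]
  The energies of $u_j$ are bounded, and $\|u_j - P_su_j\|^2 \le s\,\cE(u_j)$.
  So the complement of $S_j$ has measure at most
  $C(R^{-2} + s\varepsilon^{-2}) + \|e_j\|$.

  Let $x,y \in S_j$. If $d(x,y) > 2R$, then $|u_j(x)-u_j(y)| \le d(x,y)$.
  Otherwise \eqref{eq:dom} and \eqref{eq:Harnack} give
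  $|dP_su_j|_\op \le 1 + \|e_j\|^{1/2}e^{R^2/s}$ along a minimal geodesic from
  $x$ to $y$. Hence
  \[
    |u_j(x)-u_j(y)| \le d(x,y) + 2\varepsilon + 2R\|e_j\|^{1/2}e^{R^2/s}.
  \]
  It remains to let $R \to \infty$, $\varepsilon \to 0$ and
  $s\varepsilon^{-2} \to 0$ slowly enough as $j \to \infty$.
\end{proof}

\begin{prop} \label{prop:split}
  If $\Lambda_* < \infty$, then $X \times \Gamma^k_{1/\Lambda_*} \in \cP$ for
  every $X \in \cP$ and every $k$.
\end{prop}

\begin{proof}
  By (B1) and (B2), we may assume that $X = (\ell^N_\infty,\nu)$.
  Let $\Lambda > \Lambda_*$, and take a thin sequence with
  $\cE(\Psi_j) \le \Lambda$.
  By (B3) there are $1$-Lipschitz maps
  $\Phi_j = (f_{j1},\dots,f_{jN}) : M_{n_j} \to \ell^N_\infty$ whose laws
  converge to $\nu$.

  Fix $0 < t < 1/(2\Lambda)$ and put $U_j := P_t\Psi_j$.
  Then $\|dU_j\|_\op \to 0$ by \eqref{eq:dom}.
  Passing to a subsequence, we assume that $\|U_j\|^2$ converges to a number
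  $a \in [\,1-2t\Lambda,1\,]$.
  The Poincar\'e inequality, applied to $|\Psi_j|$ and $|U_j|$, shows that
  $|\Psi_j|^2 \to 1$ and $|U_j|^2 \to a$ in $L^1$.
  Summing \eqref{eq:revP} over the components, we get
  $2t|dU_j|^2 \le P_t|\Psi_j|^2 - |U_j|^2$. Therefore
  \begin{equation} \label{eq:trace}
    (|dU_j|^2 - \Lambda)_+ \to 0 \quad\text{in } L^1.
  \end{equation}
  The Poincar\'e inequality for the components of $U_j$ shows that
  $\Sigma_j := \int U_j\otimes U_j\,d\mu$ has operator norm at most
  $\|dU_j\|_\op^2/c$. Since $\tr\Sigma_j \le 1$,
  \begin{equation} \label{eq:overlap}
    \iint \la U_j(x),U_j(y)\ra^2\,d\mu(x)\,d\mu(y) = |\Sigma_j|^2 \to 0.
  \end{equation}

  Let $\Xi_j : E_j \to \R^k$ be a random matrix with independent standard normal
  entries, and put $G_j := \Lambda^{-1/2}\,\Xi_jU_j$. At each point,
  \begin{align*}
    \Ex\,\bigl|dG_j\circ dG_j^* - \Lambda^{-1}|dU_j|^2I\bigr|
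    &\le 2k\Lambda^{-1}|dU_j|_\op|dU_j|,\\
    \Ex\,|dG_j(\nabla f_{ji})|^2 &\le k\Lambda^{-1}|dU_j|_\op^2.
  \end{align*}
  Together with \eqref{eq:trace}, this shows that the maps
  $(f_{ji},G_j) : M_{n_j} \to \R^{1+k}$, $i = 1,\dots,N$, satisfy
  $|d(f_{ji},G_j)|_\op^2 \le 1 + e_j^2$ with $\Ex\|e_j\|^2 \to 0$.

  The pair $(G_j(x),G_j(y))$ is a centered Gaussian vector. By
  \eqref{eq:overlap} and $|U_j|^2 \to a$, its covariance converges to
  $(a/\Lambda)I$ in measure with respect to $(x,y)$.
  So, for a bounded continuous function $\varphi$ and $\xi \in \R^k$, the random
  variable
  \[
    I_j := \int \varphi(\Phi_j)
    \bigl(e^{\sqrt{-1}\la\xi,G_j\ra} - e^{-a|\xi|^2/(2\Lambda)}\bigr)\,d\mu
  \]
  satisfies $\Ex|I_j|^2 \to 0$. Also $\Ex\|G_j\|^2 \le k/\Lambda$.
  By Markov's inequality we can fix realizations of $\Xi_j$ such that $\|G_j\|$
  is bounded, $\|e_j\| \to 0$, and $I_j \to 0$ for all $(\varphi,\xi)$ in a
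  given countable set. For a suitable such set, it follows that the laws of
  $(\Phi_j,G_j)$ converge to $\nu\otimes\gamma^k_{a/\Lambda}$.

  The distance on $\ell^N_\infty\times\R^k$ is the maximum over $i$ of the
  Euclidean distances in the coordinates $(x_i,y) \in \R^{1+k}$.
  Hence $(\Phi_j,G_j)$ is asymptotically $1$-Lipschitz by Lemma \ref{lem:Lip},
  and $X\times\Gamma^k_{a/\Lambda} \in \cP$ by Lemma \ref{lem:member}.
  Since $\cP$ is closed, we can let $t \to 0$ and $\Lambda \to \Lambda_*$.
\end{proof}

\begin{prop} \label{prop:variational}
  We have $\sigma(\cP)^{-2} = \Lambda_*$.
\end{prop}

\begin{proof}
  Proposition \ref{prop:split} gives `$\le$'.
  Assume that $\sigma > 0$ and $\Gamma^k_{\sigma^2} \in \cP$ for all $k$.
  Fix $k$ and $0 < s < \sigma^2/2$. Let $A$ be a finite $1/2$-net of the unit
  sphere of $\R^k$ that contains the standard basis.
  Applying (B3) to the functions $\la a,\cdot\,\ra$, $a \in A$, we obtain
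  $1$-Lipschitz functions $f_{n,a}$ on $M_n$.
  Let $G_n : M_n \to \R^k$ be formed by those that correspond to the basis.
  As moments converge, $h_{n,a} := f_{n,a} - \la a,G_n\ra$ tends to zero in
  $L^2$, and hence so does $dP_sh_{n,a}$. We have
  \[
    |dP_sG_n|_\op \le 2\max_{a\in A}|dP_s\la a,G_n\ra|
    \le 2 + 2\sum_{a\in A}|dP_sh_{n,a}|.
  \]
  Moreover, $\cE(P_sG_n) \le k$ and
  $\liminf_n \Var(P_sG_n) \ge k(\sigma^2-2s)$.
  After $P_sG_n$ is centered and normalized, its energy is at most
  $(\sigma^2-2s)^{-1} + o(1)$, and the $\|\cdot\|_\op$-norm of its differential
  is at most $2(k(\sigma^2-2s))^{-1/2} + o(1)$.
  Letting $k \to \infty$ and $s \to 0$ diagonally, we get
  $\Lambda_* \le \sigma^{-2}$.
\end{proof}

\section{Estimate of the square root}
\label{sec:root}

This section concerns a single weighted manifold $M$ with
$\Ric_\mu \ge K \ge 0$.
For a smooth map $F : M \to E$ and $t,\varepsilon > 0$, put
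\begin{gather*}
  \rho := P_t(F\otimes F), \qquad D := P_t(dF\circ dF^*), \qquad U := P_tF,\\
  \chi(p) := \frac{p}{p+\varepsilon}, \qquad
  \psi(p) := \frac{p}{\sqrt{p+\varepsilon}}, \qquad
  s(p,q) := \frac{1}{\sqrt{p+q+\varepsilon}}.
\end{gather*}
The operator $\psi(\rho)$ is a square root of $\rho$ in which the eigenvalues
much smaller than $\varepsilon$ are suppressed. Note that
\begin{equation} \label{eq:chi1}
  \chi^{[1]}(p,q) = \frac{\varepsilon}{(p+\varepsilon)(q+\varepsilon)}
  \le s(p,q)^2.
\end{equation}

\begin{lem} \label{lem:root}
  We have the following.
  \begin{enumerate}
  \item $\|s(\rho)\cdot d\rho\|^2 \le 2\,\cE(F)$.
  \item $\cE(\psi(\rho)) \le
    \la\chi(\rho),\Delta\rho\ra + 2e^{-2Kt}\la\chi(\rho),D\ra$.
  \item If $k$ is symmetric and $q\,k(p,q)^2 \le w(p)$ for $0 \le q \le p$, then
    \[
      \|k(\rho)\cdot d\rho\|_\op^2 \le \frac2t
      \left(\int \Ex_x\bigl[\la w(\rho(x))F(Y_t),F(Y_t)\ra^2\bigr]\,d\mu(x)
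      \right)^{1/2}.
    \]
  \item $\|\chi(\rho)\,dU\|^2 \le e^{-2Kt}\la\chi(\rho),D\ra$ and
    $\|(1-\chi(\rho))\,dU\|_\op^2 \le \varepsilon/t$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Fix $x \in M$ and an orthonormal eigenbasis of $\rho(x)$ with eigenvalues
  $p_i$. All components below refer to this fixed basis.
  The random variables $F_j = F_j(Y_t)$ are orthogonal, and $\Ex_x[F_j^2] = p_j$.
  So Bessel's inequality gives
  \begin{equation} \label{eq:Bessel}
    \sum_j \frac{|\Ex_x[F_j\,\xi]|^2}{p_j} \le \Ex_x[|\xi|^2]
  \end{equation}
  for any random vector $\xi$. Here and below, the terms with $p_j = 0$ have
  zero numerator and are omitted.
  By \eqref{eq:FK}, we have $d\rho_{ij} = R_{ij} + R_{ji}$ at $x$, where
  $R_{ij} := \Ex_x[F_j\,dF_i\circ W_t]$. By \eqref{eq:Bessel},
  \begin{equation} \label{eq:R}
    \sum_j |R_{ij}|^2/p_j \le e^{-2Kt}D_{ii}.
  \end{equation}

  (1) follows from \eqref{eq:R}, $\int\tr D\,d\mu = \cE(F)$, and
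  \[
    |d\rho_{ij}|^2 \le (p_i+p_j)\bigl(|R_{ij}|^2/p_j + |R_{ji}|^2/p_i\bigr).
  \]

  We prove (2). Put $a := \sqrt{p+\varepsilon}$ and $b := \sqrt{q+\varepsilon}$.
  Then $\psi^{[1]}(p,q) = (ab+\varepsilon)/(ab(a+b))$, so that
  \[
    \psi^{[1]}(p,q)^2 - \chi^{[1]}(p,q) = \frac{pq}{a^2b^2(a+b)^2}.
  \]
  For $p,q > 0$, the right-hand side is at most
  \[
    \frac{pq}{q^2a^2+p^2b^2}
    = \left(\frac{q}{\chi(p)} + \frac{p}{\chi(q)}\right)^{-1}.
  \]
  The Cauchy--Schwarz inequality now yields
  \[
    \bigl(\psi^{[1]}(p_i,p_j)^2 - \chi^{[1]}(p_i,p_j)\bigr)|d\rho_{ij}|^2
    \le \chi(p_i)\frac{|R_{ij}|^2}{p_j} + \chi(p_j)\frac{|R_{ji}|^2}{p_i}.
  \]
  Summing over $i,j$ and using \eqref{eq:R}, we obtain
  \[
    |d(\psi(\rho))|^2 \le \la d(\chi(\rho)),d\rho\ra
    + 2e^{-2Kt}\tr(\chi(\rho)D).
  \]
  Integration gives (2).

  We prove (3). For a unit vector $v$, \eqref{eq:Bismut} says that
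  $d\rho_{ij}(v) = \Ex_x[F_jF_iZ_t(v)]$.
  By symmetry and \eqref{eq:Bessel},
  \begin{align*}
    |k(\rho)\cdot d\rho(v)|^2
    &\le 2\sum_i\sum_{j :\, p_j\le p_i} w(p_i)\frac{d\rho_{ij}(v)^2}{p_j}
    \le 2\,\Ex_x\Bigl[\sum_i w(p_i)F_i^2\,Z_t(v)^2\Bigr]\\
    &\le \frac2t\,\Ex_x\bigl[\la w(\rho(x))F,F\ra^2\bigr]^{1/2}.
  \end{align*}
  We take the supremum over $v$, integrate, and use Jensen's inequality.

  The first part of (4) follows from $|dU_i|^2 \le e^{-2Kt}D_{ii}$ and
  $\chi^2 \le \chi$. For the second part, \eqref{eq:Bismut} and
  \eqref{eq:Bessel} give $\sum_j dU_j(v)^2/p_j \le 1/t$, and we have
  $p(1-\chi(p))^2 \le \varepsilon$.
\end{proof}

\section{Vertical and horizontal Laplacians}
\label{sec:split}

In this section we decompose the Laplacian in an ultraproduct of $\{M_n\}$.
Fix a nonprincipal ultrafilter $\omega$ on the natural numbers.

\subsection{The limit Laplacian}

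Let $E = (E_n)$ be a sequence of finite-dimensional Euclidean spaces.
We denote by $\bL(E)$ the Hilbert space ultraproduct of the spaces
$L^2(M_n;E_n)$. It consists of the $L^2$-bounded sequences $(F_n)$, modulo
those with $\lim_\omega\|F_n\| = 0$.
Let $\bA(E)$ be the ultraproduct of the spaces of $E_n$-valued $L^2$ $1$-forms.
The operators $P_t$ and $H_t$ act termwise.
An element of $\bL(E)$ is \emph{bounded by $B$} if it has a representative with
$|F_n| \le B$ everywhere.
Let $\tau_B$ be the nearest point projection onto the ball of radius $B$,
applied pointwise.

A representative is \emph{regular} if it is smooth and both $\sup|F_n|$ and
$\|\Delta F_n\|$ are bounded in $n$.
Let $\cS(E)$ be the set of elements that have a regular representative, and
$\cH(E)$ its closure in $\bL(E)$. We often omit $E$.
If $F \in \bL$ is bounded and $s > 0$, then $P_sF \in \cS$.

Integration by parts and Bochner's inequality give
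\[
  \int|dF_n|^4\,d\mu
  \le \sup|F_n|\int|dF_n|^2\bigl(|\Delta F_n| + 2|\Hess F_n|\bigr)\,d\mu
  \le 3\sup|F_n|\,\bigl\||dF_n|^2\bigr\|\,\|\Delta F_n\|.
\]
So $|dF_n|$ is bounded in $L^4$ for a regular representative.
By the chain rule, $\cS$ is stable under smooth maps whose values and first two
derivatives are uniformly bounded on the range.
This covers tensor products, contractions, smooth functions of $|F|^2$, and the
map $\rho \mapsto \chi(\rho)$ on nonnegative operator fields.

For $F \in \cS$ we have $\|F - P_tF\| = O(t)$, and $P_t\cS \subset \cS$.
Hence $P_t$ is a strongly continuous self-adjoint semigroup on $\cH$, and $\cS$
is a core of its generator, which we denote again by $-\Delta$.
For regular representatives,
$\la F_n - P_tF_n,G_n\ra/t$ differs from $\la dF_n,dG_n\ra$ by at most
$t\|\Delta F_n\|\|\Delta G_n\|$. Therefore
\begin{equation} \label{eq:green}
  \la\Delta F,G\ra = \lim_\omega\la dF_n,dG_n\ra, \qquad F,G \in \cS.
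\end{equation}
In particular $dF := (dF_n) \in \bA$ is well-defined.
The operator $d$ extends continuously to $\Dom\Delta^{1/2}$ and satisfies
$dP_t = H_td$. We put $\cE(F) := \|dF\|^2$.

\subsection{The decomposition}

The seminorm $\|\alpha\|_\op := \lim_\omega\|\alpha_n\|_\op$ is continuous on
$\bA(E)$. Let $\cN(E)$ be its kernel and $Q$ the orthogonal projection onto
$\cN(E)$. Put $Q^\perp := 1 - Q$. Note that $\cN(\R) = 0$.

\begin{lem} \label{lem:Q}
  \begin{enumerate}
  \item $Q$ commutes with $H_t$.
  \item If $A_n(x) : E_n \to E_n'$ are linear maps, measurable in $x$, with
    uniformly bounded operator norms, then $QA = AQ$.
  \item If $\{\xi_l\}$ is bounded in $\bA$ and $\|\xi_l\|_\op \to 0$, then
    $Q^\perp\xi_l \to 0$ weakly.
  \end{enumerate}
\end{lem}

\begin{proof}
  By \eqref{eq:dom}, the self-adjoint operator $H_t$ preserves $\cN$, which
  gives (1). Both $A$ and its adjoint map $\cN$ into $\cN$, which gives (2).
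  A continuous seminorm is weakly lower semicontinuous, so every weak limit
  point of $\{\xi_l\}$ lies in $\cN$. This gives (3).
\end{proof}

Define the \emph{vertical} and \emph{horizontal} energies on
$\Dom\Delta^{1/2}$ by
\[
  \cE_v(F,G) := \la Q\,dF,dG\ra, \qquad \cE_h(F,G) := \la Q^\perp dF,dG\ra.
\]
We abbreviate $\cE_v(F,F)$ to $\cE_v(F)$, and similarly for $\cE_h$.
There is a bounded operator $b \ge 0$ on $\cH$ such that
$\cE_v(F,G) = \la b(1+\Delta)^{1/2}F,(1+\Delta)^{1/2}G\ra$.
By Lemma \ref{lem:Q}(1), it commutes with $P_t$.
Using the joint spectral calculus of $b$ and $\Delta$, we define
\[
  \Delta_v := b(1+\Delta), \qquad \Delta_h := \Delta - \Delta_v.
\]
These are commuting nonnegative self-adjoint operators, both dominated by
$\Delta$. The space $\cS$ is a core for both, and on it they represent $\cE_v$
and $\cE_h$. We put $P^v_t := e^{-t\Delta_v}$ and $P^h_t := e^{-t\Delta_h}$, so
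that $P_t = P^h_tP^v_t$.

Although $\Delta_v$ is a part of a second order operator, it is a derivation.

\begin{lem} \label{lem:Leibniz}
  For $F \in \cS(E)$ and $G \in \cS(E')$, we have
  \[
    \Delta_v(F\otimes G) = \Delta_vF\otimes G + F\otimes\Delta_vG.
  \]
\end{lem}

\begin{proof}
  By Lemma \ref{lem:Q}(2),
  $Q\,d(F\otimes G) = Q\,dF\otimes G + F\otimes Q\,dG$.
  Take $\Phi \in \cS(E\otimes E')$ and regard it as a field of operators from
  $E'$ to $E$. Then
  \[
    \la Q\,dF\otimes G,d\Phi\ra
    = \la Q\,dF,d(\Phi G)\ra - \la Q\,dF,\Phi\circ dG\ra.
  \]
  The first term on the right is $\la\Delta_vF\otimes G,\Phi\ra$.
  The second term vanishes, because
  $|\la\alpha,\Phi\circ dG\ra| \le |\alpha|_\op|\Phi||dG|$ pointwise and
  $\|Q\,dF\|_\op = 0$.
  The term $F\otimes Q\,dG$ is treated in the same way.
\end{proof}

\begin{lem} \label{lem:bounded}
  If $F \in \cH$ is bounded by $B$ and $\varphi$ is a bounded Borel function,
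  then $\varphi(\Delta_v)F$ is bounded by $B\sup|\varphi|$.
\end{lem}

\begin{proof}
  Put $G := \varphi(\Delta_v)F$ and $B' := B\sup|\varphi|$.
  Since $\cN(\R) = 0$, we have $\Delta_vu = 0$ for $u \in \cS(\R)$.
  By Lemma \ref{lem:Leibniz}, multiplication by $u$ commutes with $\Delta_v$ on
  a core, and hence with $\varphi(\Delta_v)$. Thus $\|uG\| \le B'\|u\|$.

  Given $\delta,\eta > 0$, take $G' \in \cS$ with $\|G-G'\| \le \eta$.
  Let $u \in \cS(\R)$ be a smooth function of $|G'|^2$ with values in
  $[\,0,1\,]$, equal to $0$ where $|G'| \le B'+\delta$ and to $1$ where
  $|G'| \ge B'+2\delta$. Then
  \[
    (B'+\delta)\|u\| \le \|uG'\| \le B'\|u\| + \eta,
  \]
  so that $\|uG'\| \le \eta(1+B'/\delta)$.
  Since $(1-u)G'$ is bounded by $B'+2\delta$, we get
  $\|G - \tau_{B'}G\| \le 2\delta + \eta(2+B'/\delta)$.
  Let $\eta \to 0$ and then $\delta \to 0$.
\end{proof}

Let $\cS_0$ be the set of elements $P_sG$, where $s > 0$ and $G \in \cH$ is
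bounded and lies in a spectral subspace $\{\Delta_v \le a\}$ with $a < \infty$.
It is a linear subspace of $\cS$.
By Lemma \ref{lem:bounded}, it is dense in $\cH$ and invariant under $P_t$,
$\Delta_v$, and the \emph{backward} vertical flow
\[
  F \longmapsto F^{(t)} := e^{t\Delta_v}F.
\]
Moreover, $F^{(t)}$ is bounded locally uniformly in $t$.
For $F_1,\dots,F_m \in \cS_0$, Lemma \ref{lem:Leibniz} shows that
$t \mapsto P^v_t(F_1^{(t)}\otimes\dots\otimes F_m^{(t)})$ has derivative zero.
Hence
\begin{equation} \label{eq:amplify}
  P^h_t(F_1\otimes\dots\otimes F_m)
  = P_t(F_1^{(t)}\otimes\dots\otimes F_m^{(t)}).
\end{equation}
This formula lets us apply \S\ref{sec:root} to the horizontal flow.

\subsection{Diffuse elements}

We call $F \in \bL(E)$ \emph{diffuse} if $\la e,F\ra = 0$ in $\bL(\R)$ for every
bounded sequence $e$ of vectors $e_n \in E_n$.
Equivalently, the operator norm of $\int F_n\otimes F_n\,d\mu$ tends to zero
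along $\omega$. In this case $\int F_n\,d\mu$ tends to zero, and so does the
Hilbert--Schmidt norm of $\int F_n\otimes F_n\,d\mu$, since the trace is
bounded. The maps $P_t$ and $\tau_B$ preserve diffuseness.

\begin{lem} \label{lem:diffuse}
  The diffuse elements of $\cH$ form a closed subspace that reduces $\Delta_v$
  and $\Delta_h$. The diffuse elements of $\cS_0$ are dense among those of
  $\Dom\Delta^{1/2}$ in the graph norm.
\end{lem}

\begin{proof}
  This subspace is the orthogonal complement of the span of the elements $ue$
  with $u \in \cS(\R)$. That span is invariant under $P_t$ and is annihilated by
  $\Delta_v$, which proves the first claim.
  Let $F \in \Dom\Delta^{1/2}$ be diffuse. As $F$ is a limit of bounded
  elements, $\tau_BF \to F$ when $B \to \infty$. So the diffuse elements
  $P_s1_{[0,a]}(\Delta_v)P_s\tau_BF \in \cS_0$ converge to $P_{2s}F$ in the graph
  norm as $a,B \to \infty$. Finally let $s \to 0$.
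\end{proof}

\section{Horizontal averaging}
\label{sec:average}

In this section we construct thin sequences.
The point is that the horizontal flow neither creates nor loses trace, provided
that eigenvalues which vanish in the limit are not counted.

Let $G$ be an element $F \in \cS_0$ or its square $F\otimes F$, and let
$G^{(t)}$ be $F^{(t)}$ or $F^{(t)}\otimes F^{(t)}$ accordingly. By
\eqref{eq:amplify},
\[
  \rho_t := P^h_t(G\otimes G) = P_t(G^{(t)}\otimes G^{(t)})
\]
has a regular representative that consists of nonnegative operators with
uniformly bounded trace.
Put $\Theta(p) := p\chi(p)$ and
\[
  m_\varepsilon(t) := \la\chi(\rho_t),\rho_t\ra
  = \lim_\omega\int\tr\Theta(\rho_t)\,d\mu.
\]
We have $0 \le \Theta'' \le 2/\varepsilon$, so Taylor's formula shows that
$m_\varepsilon$ is of class $C^1$.
Since $\Theta'(\rho_t) = 2\chi(\rho_t) - \chi(\rho_t)^2$ belongs to $\cS$, we
have
\begin{equation} \label{eq:flux}
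  -m_\varepsilon'(t) = \la\Theta'(\rho_t),\Delta_h\rho_t\ra
  = \la(\Theta')^{[1]}(\rho_t)\cdot d\rho_t,\,Q^\perp d\rho_t\ra.
\end{equation}
A direct calculation gives
\begin{equation} \label{eq:Theta}
  0 \le (\Theta')^{[1]}(p,q)
  = \Bigl(\frac{\varepsilon}{p+\varepsilon}
  + \frac{\varepsilon}{q+\varepsilon}\Bigr)\chi^{[1]}(p,q)
  \le 2\chi^{[1]}(p,q).
\end{equation}
Also, $\|G\|^2 - \varepsilon \le m_\varepsilon(0) \le \|G\|^2$.

\begin{lem} \label{lem:upper}
  Let $A$ be a sequence of fields of symmetric operators with $0 \le A \le 1$
  and uniformly bounded Hilbert--Schmidt norms. Then
  $0 \le \la A,\rho_t\ra \le \|G\|^2$.
\end{lem}

\begin{proof}
  By \eqref{eq:flux}, \eqref{eq:Theta} and Lemma \ref{lem:Q}(2),
  $m_\varepsilon$ is nonincreasing. So $m_\varepsilon(t) \le \|G\|^2$.
  Since $\rho_t = \Theta(\rho_t) + \varepsilon\chi(\rho_t)$ and
  $|\chi(\rho_t)|^2 \le \tr\rho_t/\varepsilon$, we have pointwise
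  \[
    \tr(A\rho_t) \le \tr\Theta(\rho_t) + |A|\sqrt{\varepsilon\tr\rho_t}.
  \]
  Integrate and let $\varepsilon \to 0$.
\end{proof}

From now on $G = F \in \cS_0$, and $\varepsilon$ tends to zero through the
powers of $1/2$.
We apply \S\ref{sec:root} to a regular representative of $F^{(t)}$, and write
$D_t := P_t(dF^{(t)}\circ(dF^{(t)})^*)$.

\begin{lem} \label{lem:limits}
  For every $T > 0$ we have, as $\varepsilon \to 0$,
  \[
    \la\chi(\rho_T),\rho_T\ra \to \|F\|^2, \quad
    \la\chi(\rho_T),\Delta\rho_T\ra \to 2\cE_v(F), \quad
    \la\chi(\rho_T),D_T\ra \to \cE_h(F).
  \]
\end{lem}

\begin{proof}
  Fix $t > 0$, and let $k_\varepsilon$ be continuous symmetric functions with
  $0 \le k_\varepsilon \le 2\chi^{[1]}$. We first prove that
  \begin{equation} \label{eq:noflux}
    J_\varepsilon := \la k_\varepsilon(\rho_t)\cdot d\rho_t,Q^\perp d\rho_t\ra
    \quad\text{satisfies}\quad
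    |J_\varepsilon| \le 4\cE(F^{(t)}), \quad J_\varepsilon \to 0.
  \end{equation}
  Put $\zeta_\varepsilon := s(\rho_t)\cdot d\rho_t$ and
  $\xi_\varepsilon := (k_\varepsilon/s)(\rho_t)\cdot d\rho_t$.
  By Lemma \ref{lem:Q}(2), we have
  $J_\varepsilon = \la Q^\perp\xi_\varepsilon,\zeta_\varepsilon\ra$.
  By \eqref{eq:chi1} and Lemma \ref{lem:root}(1), we have
  $\|\xi_\varepsilon\| \le 2\|\zeta_\varepsilon\|$ and
  $\|\zeta_\varepsilon\|^2 \le 2\cE(F^{(t)})$. This gives the bound in
  \eqref{eq:noflux}.
  As $s$ increases when $\varepsilon$ decreases, we have
  $\|\zeta_{\varepsilon'} - \zeta_\varepsilon\|^2
  \le \|\zeta_{\varepsilon'}\|^2 - \|\zeta_\varepsilon\|^2$ for
  $\varepsilon' < \varepsilon$. So $\zeta_\varepsilon$ converges in norm.

  By Lemma \ref{lem:Q}(3), it remains to show that
  $\|\xi_\varepsilon\|_\op \to 0$. For $q \le p$,
  \[
    q\,\frac{k_\varepsilon(p,q)^2}{s(p,q)^2}
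    \le \frac{8\varepsilon^2q}{(p+\varepsilon)(q+\varepsilon)^2}
    \le \frac{8\varepsilon p}{(p+\varepsilon)^2} =: w_\varepsilon(p) \le 2.
  \]
  If the representative of $F^{(t)}$ is bounded by $B_t$, then Lemma
  \ref{lem:root}(3) gives
  \[
    \|\xi_\varepsilon\|_\op^4
    \le 8t^{-2}B_t^2\,\lim_\omega\int\tr(w_\varepsilon(\rho_t)\rho_t)\,d\mu.
  \]
  The sum of $w_\varepsilon(p)$ over the powers of $1/2$ is bounded uniformly in
  $p$, and $\tr\rho_t \le B_t^2$. So the right-hand side is summable in
  $\varepsilon$ and tends to zero. This proves \eqref{eq:noflux}.

  Now \eqref{eq:flux}, \eqref{eq:Theta}, \eqref{eq:noflux} and dominated
  convergence on $[\,0,T\,]$ imply $m_\varepsilon(T) - m_\varepsilon(0) \to 0$.
  This is the first limit.

  Define a symmetric bilinear form on $\cS_0$ by
  \[
    \beta(F_1,F_2) := \la\chi(\rho_T),P^h_T(F_1\otimes F_2)\ra
    = \la\chi(\rho_T),P_T(F_1^{(T)}\otimes F_2^{(T)})\ra.
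  \]
  By Lemma \ref{lem:upper}, the form $\la\cdot,\cdot\ra - \beta$ is nonnegative
  and dominated by $\la\cdot,\cdot\ra$. Hence
  \begin{equation} \label{eq:beta}
    |\la F_1,F\ra - \beta(F_1,F)|
    \le \|F_1\|\bigl(\|F\|^2 - m_\varepsilon(T)\bigr)^{1/2},
  \end{equation}
  and the last factor tends to zero.
  By Lemma \ref{lem:Leibniz},
  $\la\chi(\rho_T),\Delta_v\rho_T\ra = 2\beta(\Delta_vF,F) \to 2\cE_v(F)$.
  By \eqref{eq:noflux} with $k_\varepsilon = \chi^{[1]}$, we have
  $\la\chi(\rho_T),\Delta_h\rho_T\ra \to 0$. This gives the second limit.

  On each $M_n$, the product rule reads
  \[
    2D_T + \Delta\rho_T
    = P_T(\Delta F^{(T)}\otimes F^{(T)} + F^{(T)}\otimes\Delta F^{(T)}).
  \]
  We pair this with $\chi(\rho_T)$. Since $(P_T\chi(\rho_T))F^{(T)} \in \cS$,
  \eqref{eq:green} shows that
  \begin{align*}
    2\la\chi(\rho_T),D_T\ra + \la\chi(\rho_T),\Delta\rho_T\ra
    &= 2\la\Delta F^{(T)},(P_T\chi(\rho_T))F^{(T)}\ra\\
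    &= 2\lim_{r\to0}\beta\bigl((F-P_rF)/r,\,F\bigr).
  \end{align*}
  By \eqref{eq:beta}, the right-hand side tends to $2\cE(F)$ as
  $\varepsilon \to 0$. The third limit follows.
\end{proof}

\begin{prop} \label{prop:thin}
  Let $F \in \Dom\Delta^{1/2}$ be diffuse and nonzero. Then
  $\Lambda_*\|F\|^2 \le 2\cE(F)$. If $K > 0$, then
  $\Lambda_*\|F\|^2 \le 2\cE_v(F)$.
\end{prop}

\begin{proof}
  By Lemma \ref{lem:diffuse}, we may assume that $F \in \cS_0$. Let $F$ be
  bounded by $B$. For $T > 0$, consider the smooth maps
  $\Psi_n := \psi(\rho_{T,n})$ from $M_n$ to $E_n\otimes E_n$.
  By Lemmas \ref{lem:root}(2) and \ref{lem:limits}, as $\varepsilon \to 0$,
  \begin{align*}
    \lim_\omega\|\Psi_n\|^2 &= \la\chi(\rho_T),\rho_T\ra = \|F\|^2 + o(1),\\
    \lim_\omega\cE(\Psi_n) &\le 2\cE_v(F) + 2e^{-2KT}\cE_h(F) + o(1).
  \end{align*}
  We have $0 \le \Psi_n \le \varepsilon^{-1/2}\rho_{T,n}$, and $F^{(T)}$ is
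  diffuse. Therefore
  \[
    \lim_\omega\Bigl|\int\Psi_n\,d\mu\Bigr|
    \le \varepsilon^{-1/2}\lim_\omega
    \Bigl|\int F_n^{(T)}\otimes F_n^{(T)}\,d\mu\Bigr| = 0.
  \]

  The function $\psi$ is concave and increasing with $\psi(0) = 0$. So, for
  $q \le p$, we have $q\,\psi^{[1]}(p,q)^2 \le \psi(p)^2/p = \chi(p)$.
  We apply Lemma \ref{lem:root}(3) with $w = \chi$, and then Lemma
  \ref{lem:upper} with $G = F\otimes F$ and
  $A = \chi(\rho_T)\otimes\chi(\rho_T)$. This gives
  \[
    \lim_\omega\|d\Psi_n\|_\op^2
    \le \frac2T\bigl\la A,P_T(G^{(T)}\otimes G^{(T)})\bigr\ra^{1/2}
    \le \frac2T\|F\otimes F\| \le \frac{2B\|F\|}{T}.
  \]
  The last bound does not depend on $\varepsilon$, and $B$ does not depend on
  $T$.

  For each $T = 1,2,\dots$, choose $\varepsilon$ small and then $n$ large in a
  suitable member of $\omega$. After centering and normalizing, the maps
  $\Psi_n$ form a thin sequence with the asserted energy bound.
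\end{proof}

The last lemma is a horizontal version of Lichnerowicz's estimate.

\begin{lem} \label{lem:gap}
  The spectrum of $\Delta_h$ does not meet the open interval $(\,0,K\,)$.
\end{lem}

\begin{proof}
  Let $F \in \cS_0$ and $U := P^h_TF = P_TF^{(T)}$.
  By Lemmas \ref{lem:root}(4) and \ref{lem:Q}(3),
  $\la(1-\chi(\rho_T))\,dU,Q^\perp dU\ra \to 0$ as $\varepsilon \to 0$.
  Hence, by Lemmas \ref{lem:root}(4) and \ref{lem:limits},
  \[
    \|Q^\perp dU\|^2 = \lim_{\varepsilon\to0}\la\chi(\rho_T)\,dU,Q^\perp dU\ra
    \le e^{-KT}\cE_h(F)^{1/2}\,\|Q^\perp dU\|.
  \]
  That is, $\cE_h(P^h_TF) \le e^{-2KT}\cE_h(F)$ for all $T$.
  So the spectral measure of $F$ gives no mass to $(\,0,K\,)$.
  Since $\cS_0$ is dense, the lemma follows.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Proposition \ref{prop:variational}, $\sigma^{-2} = \Lambda_* \ge c$. So
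  $\sigma$ is finite, and (1) follows from Proposition \ref{prop:split}.

  We prove the first inequality of (3), assuming $\sigma > 0$.
  Apply (B3) to the coordinates of $\Gamma^N_{\sigma^2}$.
  We obtain $N$ $1$-Lipschitz functions on $M_n$ whose Gram matrix tends to
  $\sigma^2I$ and whose fourth moments tend to $3\sigma^4$.
  Orthonormalizing them, we see that $\less \le \sigma^{-2}$.

  We prove the second inequality. Let $\lambda > \less$.
  After passing to a subsequence, $M_n$ carries $n$ functions $f_1,\dots,f_n$ as
  in Definition \ref{defn:ess}. Put $F_n := n^{-1/2}(f_1,\dots,f_n)$. Then
  \[
    \int F_n\otimes F_n\,d\mu = \frac1nI, \qquad \cE(F_n) \le \lambda, \qquad
    \int|F_n|^4\,d\mu \le C.
  \]
  The element $F := (P_s\tau_BF_n) \in \cS$ is diffuse and satisfies
  $\cE(F) \le \lambda$ and $\|F\|^2 \ge 1 - C/B^2 - 2s\lambda$.
  So, for any $\lambda' > \lambda$, we can arrange that $F \ne 0$ and
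  $\cE(F) \le \lambda'\|F\|^2$.

  Write $F = F' + F''$, where $F'$ is the projection onto $\ker\Delta_h$.
  Both terms are diffuse by Lemma \ref{lem:diffuse}, and they are orthogonal in
  $\cH$ and for $\cE$. So one of them is nonzero and satisfies the same
  inequality as $F$.
  \begin{itemize}
  \item Suppose that it is $F'$. Then $dF' \in \cN$, and so
    $dP_rF' = H_r\,dF' \in \cN$ for $r > 0$. This element is represented by
    $(dP_rF'_n)$ for any representative of $F'$, since $dP_r$ has norm at most
    $r^{-1/2}$ on every $M_n$. So the maps $P_rF'_n$, centered and normalized,
    contain a thin sequence. Letting $r \to 0$, we get
    $\Lambda_* \le \lambda'$.
  \item Suppose that it is $F''$. If $K = 0$, then Proposition \ref{prop:thin}
    gives $\Lambda_* \le 2\lambda'$. If $K > 0$, then Lemma \ref{lem:gap} gives
    $\cE_v(F'') \le (\lambda'-K)\|F''\|^2$, and Proposition \ref{prop:thin}
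    gives $\Lambda_* \le 2(\lambda'-K)$.
  \end{itemize}
  Letting $\lambda' \to \less$, we obtain (3).

  We prove (2). If $\sigma > 0$, then $\cP$ is not concentrated.
  Conversely, assume that $\cP$ is not concentrated. By (3), it suffices to show
  that $\less < \infty$.
  The spaces $\mathcal L_1(X)$ have diameter at most $1$. So, by Gromov's
  precompactness criterion, there is $\delta > 0$ such that for every $m$ some
  $X \in \cP$ has $m$ elements of $\mathcal L_1(X)$ at mutual distances at least
  $\delta$. By Chebyshev's inequality, their differences have variance at least
  $\delta^3$.
  By (B3), for all large $n$ there are centered $1$-Lipschitz functions
  $f_1,\dots,f_m$ on $M_n$ with $\|f_i-f_j\|^2 \ge \delta^3/2$ for $i \ne j$.
  Their $L^4$-norms are bounded in terms of $c$.

  Let $N$ and $\eta > 0$ be given. If $m$ is large, then by Ramsey's theorem we
  can select $2N$ of these functions, renamed $f_1,\dots,f_{2N}$, such that all
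  $\la f_i,f_j\ra$ with $i \ne j$ lie in one interval of length $\eta$.
  The functions $g_i := f_{2i} - f_{2i-1}$ are $2$-Lipschitz and satisfy
  $\|g_i\|^2 \ge \delta^3/2$ and $|\la g_i,g_j\ra| \le 2\eta$ for $i \ne j$.
  Taking $\eta$ small and orthonormalizing, we obtain $\less \le 8/\delta^3$.
  The theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
  Suppose that for every $N$ there is a counterexample $M_N$.
  A subsequence converges weakly to a pyramid $\cP$, and $\less \le \Lambda$ by
  \eqref{eq:ess}. Theorem \ref{thm:main} implies $\Gamma^k_s \in \cP$.
  Then $\Gamma^k_s$ is a $\square$-limit of spaces dominated by $M_N$, which is
  a contradiction.
\end{proof}

\section{Sharpness and complex projective spaces}
\label{sec:examples}

For the spheres $S^n(\sqrt{n/\lambda})$ we have $\less = \sigma^{-2} = \lambda$.
The next example shows that the upper bound in Theorem \ref{thm:main}(3) cannot
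be improved for any $K \ge 0$ and $\less > 2K$.

\begin{ex}
  Fix $m \ge 2$, $r > 0$ and $\beta > \nu := m/r^2$, and put
  \[
    M_n := \bigl(S^m(r)\times S^n(\sqrt{n/\beta})\bigr)/\{\pm1\}.
  \]
  For large $n$ we have $\Ric \ge (1-1/m)\nu$.
  The eigenfunctions are products of spherical harmonics of even total degree,
  so \eqref{eq:ess} gives $\less = \beta + \nu$.

  Let $\{\Psi_j\}$ be a thin sequence. Its energy in the directions of $S^m$ is
  at most $m\|d\Psi_j\|_\op^2$, which tends to zero. So $\Psi_j$ is $L^2$-close
  to its average over $S^m$. This average is an even map on the second sphere
  with mean zero, and hence $\liminf_j\cE(\Psi_j) \ge 2\beta$.
  By Proposition \ref{prop:variational}, every weak limit satisfies
  $\sigma^{-2} \ge 2(\less-\nu)$.
  Taking $m$ large, we can make $\nu$ arbitrarily close to $K$ while keeping
  $\Ric \ge K$.
\end{ex}

A negative lower curvature bound is not enough for Theorem \ref{thm:main}(2).

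\begin{ex}
  Let $M_n$ be coverings of a fixed closed hyperbolic surface with diverging
  degrees and $\inf_n\lambda_1(M_n) > 0$ (see \cite{Brooks}), and let $\cP$ be a
  weak limit of a subsequence.
  Take a nonzero $1$-Lipschitz function $\varphi$ supported in a small disc of
  the base, and lift it to $M_n$ with independent random signs on the lifted
  discs. Do this $N$ times independently.
  By the law of large numbers, $\cP$ contains $\ell^N_\infty$ with the law of
  $(\epsilon_1\varphi,\dots,\epsilon_N\varphi)$, where the $\epsilon_i$ are
  independent signs. So $\cP$ is not concentrated.

  On the other hand, $\cE(\Psi) \le 2\|d\Psi\|_\op^2$ on a surface, so there is
  no thin sequence. The proof of $\Lambda_* \le \sigma^{-2}$ in Proposition
  \ref{prop:variational} remains valid under $\Ric \ge -1$, with a factor $e^s$
  in the gradient estimate. Hence $\sigma(\cP) = 0$.
\end{ex}

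\begin{proof}[Proof of Corollary \ref{cor:KE}]
  On a closed K\"ahler--Einstein manifold with $\Ric = g$, we have
  $\lambda_1 \ge 2$, and the eigenspace for the eigenvalue $2$ is isomorphic to
  the space of Killing fields \cite{Mat}.
  So $\less = 2$ along every subsequence, and Theorem \ref{thm:main} with
  $K = 1$ gives $\sigma(\cP)^2 = 1/2$.
  Thus, by (B3), $\gamma^1_{1/2}$ is a weak limit of laws of $1$-Lipschitz
  functions along every weakly convergent subsequence. This proves the first
  inequality.

  For $d > 0$, let $h(d)$ and $h_0(d)$ be the largest masses of an interval of
  length $d$ for $re^{-r^2/2}dr$ and for $\gamma^1_{1/2}$, respectively.
  The second inequality follows if we show that $h > h_0$.
  We have $(\log h_0')' = -d/2$.
  The optimal interval $[\,a,b\,]$ for $h$ satisfies $a < 1 < b$ and
  $ae^{-a^2/2} = be^{-b^2/2} = h'(d)$.
  So the logarithmic mean of $a^2$ and $b^2$ equals $1$, and therefore
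  $ab < 1 < (a^2+b^2)/2$. Differentiating in $d = b-a$, we find
  \[
    -\frac{1}{(\log h')'} = \frac{a}{1-a^2} + \frac{b}{b^2-1}
    = \frac{d(1+ab)}{d^2-(1-ab)^2} < \frac2d.
  \]
  Indeed, the last inequality is equivalent to $(1-ab)(a^2+b^2-2) > 0$.
  Hence $h'/h_0'$ is strictly decreasing. Both $h$ and $h_0$ increase from $0$
  to $1$, so $h > h_0$ on $(\,0,+\infty\,)$.
\end{proof}

The Hopf quotient $S^{2n+1}(r)/S^1$ with the Fubini--Study metric has
$\Ric = (2n+2)r^{-2}g$, and its isometry group has dimension $n(n+2)$.
By scaling, Corollary \ref{cor:KE} therefore applies to all the sequences in
the conjecture of \cite[\S 5]{Sh:spheres}, namely those with
$r_n/\sqrt{2n+1}$ tending to a positive number.

\end{document}
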